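\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Fl}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\IC}{\mathbb C}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Vanishing Theorems and Coordinate Rings for\\ Regular Hessenberg and Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that dominant line bundles have no higher cohomology on any regular Hessenberg variety of type A, including the regular nilpotent ones, and that sections of regular dominant line bundles extend to the flag manifold.
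More generally, we prove this for the Lusztig varieties of all regular elements, in every Lie type and every characteristic.
We then give a positive formula for the Hilbert functions of these varieties.
Finally, we show that their homogeneous coordinate rings are Cohen--Macaulay when the Weyl group element has full support, and Koszul in characteristic zero.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, with Borel subgroup $B$, maximal torus $T\subset B$, and Weyl group $W$.
We take the roots of $B$ to be positive, and write $\Fl=G/B$.
A weight $\lambda$ defines a line bundle $\cL_\lambda=G\times^Bk_{-\lambda}$ on $\Fl$.
It is globally generated when $\lambda$ is dominant, and ample when $\lambda$ is regular dominant.

These line bundles behave very well on a Schubert variety $X_w=\overline{BwB}/B$.
For dominant $\lambda$ the higher cohomology vanishes and all sections extend to $\Fl$, and the homogeneous coordinate rings of $X_w$ are Cohen--Macaulay and Koszul; see \cite[Ch.~3]{BK}.
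We study the same questions for Hessenberg varieties \cite{DPS}.
Take $G=SL_n$, an $n\times n$ matrix $x$, and a weakly increasing function $h:\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(i)\geq i$.
Then
\[
\Hess(x,h)=\{V_\bullet\in\Fl\mid xV_i\subset V_{h(i)}\text{ for all }i\},
\]
with the scheme structure given by these conditions.
It is called \emph{regular} if $x$ is a regular matrix.
If $k=\IC$, $x$ is regular, and $h(i)>i$ for $i<n$, this scheme is reduced and irreducible \cite{AFZ20}.

Over $\IC$, the regular semisimple case is understood.
Abe, Fujita, and Zeng \cite{AFZ23} obtained vanishing for nef line bundles when the variety is weak Fano.
Brosnan, Hong, and Lee \cite{BHL} proved it for all $h$, and showed that sections of $\cL_\lambda$ extend to $\Fl$ for regular dominant $\lambda$.

The problem has remained open for the other regular matrices, and in particular for regular nilpotent $x$.
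The regular semisimple varieties degenerate to the regular nilpotent ones \cite{AT,AFZ20}, so semicontinuity points in the wrong direction.
Moreover, the limits need not be normal, even for the Peterson variety \cite{Kos,IY}.
For arbitrary regular $x$, vanishing for $\lambda=0$ was proved in \cite[Thm.~1.1]{AFZ20}.
Recently Ghosh and Saha \cite[Thm.~1.2]{GS} proved vanishing and extension of sections for regular dominant $\lambda$ under the restriction $h(4)=n$.
We settle the problem for all $h$ and all dominant $\lambda$, in every characteristic.

Our proofs are independent of the Lie type once Hessenberg varieties are replaced by \emph{Lusztig varieties} \cite{Lus}.
For $w\in W$ and $g\in G$, these are the closed subschemes
\[
Y_w(g)=\{aB\in\Fl\mid a^{-1}ga\in\overline{BwB}\}.
\]
Let $G_w$ be the open set of all $g\in G$ with $\dim Y_w(g)=\ell(w)$.
It contains every regular element of $G$ (Lemma~\ref{lem:regular}).
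Our first result (Theorem~\ref{thm:fibre}) is the following.

\begin{thm}[Vanishing Theorem]\label{intro:vanishing}
Let $w\in W$, $g\in G_w$, and $Y=Y_w(g)$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is dominant, then $H^i(Y,\cL_\lambda)=0$ for $i>0$.
\item If $\lambda$ is regular dominant, then $H^0(\Fl,\cL_\lambda)\to H^0(Y,\cL_\lambda)$ is surjective, and $H^i(Y,\cL_{-\lambda})=0$ for $i<\ell(w)$.
\end{enumerate}
\end{thm}

For regular semisimple $g$ and $k=\IC$, part (a) is in \cite{BHL}.

It follows that $\dim H^0(Y,\cL_\lambda)$ is an Euler characteristic, and we compute it in Theorem~\ref{thm:dimension}.
Let $*$ be the Demazure product on $W$.
For a Lakshmibai--Seshadri (LS) path $\pi$ of regular shape, let $\iota(\pi)\geq\kappa(\pi)$ in $W$ be its initial and final directions.

\begin{thm}[Dimension Formula]\label{intro:dimension}
Let $g\in G_w$, and let $\lambda$ be regular dominant.
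Then $\dim H^0(Y_w(g),\cL_\lambda)$ is the number of LS paths $\pi$ of shape $\lambda$ with $\iota(\pi)\leq\kappa(\pi)*w$.
\end{thm}

We next consider projective embeddings (Theorems~\ref{thm:CM} and~\ref{thm:koszul}).
We say that $w$ has \emph{full support} if every simple reflection occurs in a reduced word for $w$.
A standard graded algebra is \emph{Koszul} if its residue field has a linear free resolution.

\begin{thm}[Coordinate Rings]\label{intro:rings}
Let $g\in G_w$, let $\lambda$ be regular dominant, and let $A$ be the homogeneous coordinate ring of $Y_w(g)$ in the projective embedding of $\Fl$ given by $\cL_\lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ has full support, then $A$ is Cohen--Macaulay.
\item If $\operatorname{char}k=0$, then $A$ is Koszul. In particular, the ideal of $Y_w(g)$ is generated by linear forms and quadrics.
\end{enumerate}
\end{thm}

In type A every Hessenberg variety is a Lusztig variety, and we obtain the following (Theorem~\ref{thm:hess}).

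\begin{thm}[Hessenberg Varieties]\label{intro:hess}
Let $x$ be a regular matrix, or more generally suppose that $Y=\Hess(x,h)$ has dimension $\sum_i(h(i)-i)$.
Then Theorems~\ref{intro:vanishing}--\ref{intro:rings} apply to $Y$, for a permutation $w=w_h$ which has full support when $h(i)>i$ for all $i<n$.
\end{thm}

Outside type A our results concern Lusztig varieties only.
Theorem~\ref{intro:vanishing}(b) fails for some regular Hessenberg varieties of type $G_2$, see \cite[\S4.2]{GS}.

The proofs treat the semisimple and unipotent members of the family together.
We work on the total space $G\times^B\overline{BwB}\to G$, where $B$ acts on $\overline{BwB}$ by conjugation, and pass to a fibre only at the end.
Conjugation is the diagonal part of an action of $B\times B$.
Van der Kallen's bimodule filtration of $k[B]$ \cite{vdK89} therefore cuts $k[\overline{BwB}]$ into tensor products of two spaces of sections on Schubert varieties.
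These products are acyclic by theorems of van der Kallen and Mathieu, and this gives Theorem~\ref{intro:vanishing}(a).
The Koszul property requires a third tensor factor.
We handle it by the Kawamata--Viehweg theorem on a fibre product of three Bott--Samelson varieties, using the Chevalley formula to move positivity from a boundary divisor to the base.

Several ingredients have close precedents.
Bimodule filtrations of the same kind were found for staircase matrices by Feigin, Khoroshkin, and Makedonskyi \cite{FKM}.
Vanishing on the total space, for $w=e$ and in the Lie algebra setting, goes back to Broer \cite{Bro93}, and Frobenius splittings of such total spaces were studied by He and Thomsen \cite{HT}.
Kato \cite{Kat} proved the analogous vanishing for $B$-stable ideals of the nilradical in type A by a different method.
Our use of Bott--Samelson boundaries is modelled on Brion's in \cite{Bri02}.
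The Koszul property of Schubert varieties is due to Inamdar and Mehta \cite{IM} and Bezrukavnikov \cite{Bez}.

Section~\ref{sec:prelim} collects the facts we need on Schubert varieties and $B$-modules, and Section~\ref{sec:acyclic} proves that certain tensor products are acyclic.
We prove Theorem~\ref{intro:vanishing} in Section~\ref{sec:lusztig}, and Theorems~\ref{intro:dimension} and~\ref{intro:rings} in Section~\ref{sec:rings}.
In Section~\ref{sec:hess} we return to Hessenberg varieties and work out two examples.

\section{Flag Manifolds and $B$-Modules}\label{sec:prelim}

For a rational $B$-module $M$, let $\cL(M)$ be the sheaf of sections of $G\times^BM\to\Fl$.
We call $M$ \emph{acyclic} if $H^i(\Fl,\cL(M))=0$ for all $i>0$.
Acyclicity is preserved by extensions, by cokernels of injective maps, and by increasing unions.
We write $\rho$ for the half sum of the positive roots.

\subsection{Unions of Schubert varieties}

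A \emph{Schubert union} is a reduced, closed, $B$-stable subscheme $S\subset\Fl$, possibly empty.
We write $\cI_S$ for its ideal sheaf and $\widetilde S$ for its preimage in $G$.
An example is the boundary $\partial X_u=X_u\setminus BuB/B$.
For $u\in W$, let $S*u$ be the Schubert union with preimage $\widetilde S\cdot\widetilde X_u$. Thus $X_v*u=X_{v*u}$.

We use the following facts from \cite[Ch.~2--3]{BK}.
Schubert varieties are normal and Cohen--Macaulay, and their Bott--Samelson resolutions are rational.
Scheme-theoretic intersections of Schubert unions are reduced.
For $\nu$ dominant and any Schubert union $S$,
\begin{equation}\label{eq:ram}
H^i(\Fl,\cI_S\otimes\cL_\nu)=H^i(S,\cL_\nu)=0\qquad(i>0).
\end{equation}
The same statements hold on partial flag manifolds.
For $\nu$ dominant, define $B$-modules
\[
P(u,\nu)=H^0(X_u,\cL_\nu),\qquad
Q(u,\nu)=\ker\big(P(u,\nu)\to H^0(\partial X_u,\cL_\nu)\big),
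\]
and $I(S,\nu)=H^0(\Fl,\cI_S\otimes\cL_\nu)$.
The next lemma is a form of the composition rule for Demazure functors.

\begin{lemma}\label{lem:demazure}
There are isomorphisms of $B$-modules $H^i(S,\cL(P(u,\nu)))\cong H^i(S*u,\cL_\nu)$, compatible with restriction to smaller Schubert unions.
\end{lemma}
\begin{proof}
We use induction on $\ell(u)$; the case $u=e$ is a tautology.
Write $u=su'$ with $s$ simple and $u'<u$, and put $P'=P(u',\nu)$.
Let $\pi$ be the $\mathbb P^1$-fibration of $\Fl$ associated with $s$.
Applying \eqref{eq:ram} to pullbacks of sufficiently ample bundles shows that $R^i\pi_*\cI_S=0$ for $i>0$. Hence $R\pi_*\cO_S=\cO_{\pi(S)}$.

By the induction hypothesis for $X_s$ and \eqref{eq:ram}, the complex $R\pi_*\cL(P')$ is a vector bundle $\mathcal V$ in degree zero, with $\pi^*\mathcal V=\cL(P(u,\nu))$.
Therefore
\[
H^i(S,\pi^*\mathcal V)=H^i(\pi(S),\mathcal V)=H^i(\pi^{-1}\pi(S),\cL(P')).
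\]
Since $\pi^{-1}\pi(S)=S*s$, the induction hypothesis completes the proof.
\end{proof}

\subsection{Excellent and relative Schubert filtrations}

A finite-dimensional $B$-module is \emph{$P$-filtered} (resp.\ \emph{$Q$-filtered}) if it has a filtration whose quotients have the form $P(u,\nu)$ (resp.\ $Q(u,\nu)$).
These are the excellent and the relative Schubert filtrations of \cite{vdK93}.

\begin{lemma}\label{lem:filtered}
Let $E$ be $P$-filtered.
\begin{enumerate}[label=(\alph*)]
\item The module $H^0(X_w,\cL(E))$ is $P$-filtered, and $H^i(X_w,\cL(E))=0$ for $i>0$.
\item For a Schubert union $S$, the module $H^0(\Fl,\cI_S\otimes\cL(E))$ is $Q$-filtered, and $H^i(\Fl,\cI_S\otimes\cL(E))=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $E=P(u,\nu)$.
Lemma~\ref{lem:demazure} and \eqref{eq:ram} give (a) and the vanishing in (b), and they identify the module in (b) with $I(S*u,\nu)$.
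Choose Schubert unions $S*u=S_0\subset\dots\subset S_m=\Fl$, where $S_j\setminus S_{j-1}$ is a single cell $Bv_jB/B$.
Then $S_{j-1}\cap X_{v_j}=\partial X_{v_j}$ as schemes, so $I(S_{j-1},\nu)/I(S_j,\nu)\cong Q(v_j,\nu)$ by \eqref{eq:ram}.
\end{proof}

The following results hold in every characteristic.
Parts (a)--(c) are due to van der Kallen \cite{vdK89}, and part (d), conjectured by Joseph, is due to Mathieu \cite{Mat89,Mat90}. See also \cite{vdK93}.

\begin{thm}\label{thm:vdk}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $E$ is $P$-filtered and $N$ is $Q$-filtered, then $H^i(B,E\otimes N)=0$ for $i>0$.
\item A finite-dimensional $B$-module $E$ is $P$-filtered if $H^i(B,E\otimes N)=0$ for all $i>0$ and all $Q$-filtered $N$.
\item Under left and right translation, $k[B]$ is an increasing union of $B\times B$-submodules $0=F_0\subset F_1\subset\cdots$ with $F_j/F_{j-1}\cong P_j\boxtimes Q_j$. Here each $P_j$ has the form $P(u,\nu)$, and each $Q_j$ has the form $Q(u',\nu')$.
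\item If $E$ is $P$-filtered and $\lambda$ is dominant, then $E\otimes k_{-\lambda}$ is $P$-filtered.
\end{enumerate}
\end{thm}

\subsection{Galleries}\label{sec:galleries}

Let $O_u\cong G\times^BX_u$ be the closure of the $G$-orbit of $(B,uB)$ in $\Fl\times\Fl$.
Fix a reduced word $u=s_1\cdots s_l$, where $s_j$ is the reflection in a simple root $\alpha_j$.
The smooth projective variety
\[
\cZ_u=\{(x_0,\dots,x_l)\in\Fl^{l+1}\mid (x_{j-1},x_j)\in O_{s_j}\text{ for all }j\}
\]
maps birationally onto $O_u$ by $(x_0,x_l)$.
Its fibre over $x_0=B$ is the Bott--Samelson resolution $\theta:Z_u\to X_u$.
The divisors $D_j=\{x_{j-1}=x_j\}$ have simple normal crossings relative to $x_0$. We put $\partial=\sum_j D_j$.

For a weight $\gamma$, write $\gamma(x_j)$ for the divisor class pulled back from $\cL_\gamma$ on the $j$th factor. Then
\begin{equation}\label{eq:step}
\gamma(x_{j-1})=(s_j\gamma)(x_j)+\langle\gamma,\alpha_j^\vee\rangle D_j.
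\end{equation}
This is clear if $s_j\gamma=\gamma$.
For the fundamental weight $\varpi$ of $\alpha_j$, the $\mathbb P^1$-fibration is the projectivization of a rank two bundle with tautological subbundle $\cL_{-\varpi}$ and quotient $\cL_{-s_j\varpi}$. The divisor $D_j$ is the zero scheme of the map from the subbundle at $x_{j-1}$ to the quotient at $x_j$, which proves \eqref{eq:step}.

Iterating \eqref{eq:step} gives the Chevalley formula
\begin{equation}\label{eq:chevalley}
\sum_ja_jD_j=\rho(x_0)-(u^{-1}\rho)(x_l),\qquad
a_j=\langle\rho,s_1\cdots s_{j-1}\alpha_j^\vee\rangle>0.
\end{equation}
The canonical class of $\cZ_u$ relative to $x_0$ is $-\sum_j\alpha_j(x_j)$. Summing \eqref{eq:step} over $j$ with $\gamma=\rho$, we find
\begin{equation}\label{eq:canonical}
K_{\cZ_u/\Fl}=\rho(x_0)-\rho(x_l)-\partial.
\end{equation}
Since $\theta$ is a rational resolution, \eqref{eq:canonical} shows that $R\theta_*\cO_{Z_u}(-\partial)$ is the ideal sheaf of $\partial X_u$ in $X_u$.
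By \eqref{eq:ram}, we therefore have
\begin{equation}\label{eq:PQ}
R\Gamma(Z_u,\theta^*\cL_\nu)=P(u,\nu),\qquad R\Gamma(Z_u,\theta^*\cL_\nu(-\partial))=Q(u,\nu).
\end{equation}
Pushing forward the canonical sheaf of $\cZ_u$ also gives
\begin{equation}\label{eq:omega}
\omega_{O_u}\cong\cI_{\partial O_u}\otimes(\cL_{-\rho}\boxtimes\cL_{-\rho}),
\end{equation}
where $\cI_{\partial O_u}\subset\cO_{O_u}$ is the ideal sheaf of $G\times^B\partial X_u$.

\section{Acyclic Tensor Products}\label{sec:acyclic}

Throughout this section, $E$ is a $P$-filtered module, and $N$ and $N'$ are $Q$-filtered modules.
The first proposition is a formal consequence of Theorem~\ref{thm:vdk}.

\begin{prop}\label{prop:PQ}
If $\lambda$ is dominant, then $E\otimes N\otimes k_{-\lambda}$ is acyclic.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:vdk}(d), we may assume that $\lambda=0$ and $E=P(u,\nu)$.
Let $V=H^0(\Fl,\cL_\eta)$ with $\eta$ dominant.
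Since $V$ is a $G$-module, we have $E\otimes V\cong H^0(X_u,\cL(V\otimes k_{-\nu}))$.
This module is $P$-filtered, by Theorem~\ref{thm:vdk}(d) and Lemma~\ref{lem:filtered}(a).
Hence $H^i(B,E\otimes V\otimes N)=0$ for $i>0$.
Finally, $k[G]$ has an exhaustive increasing filtration whose quotients are such modules $V$, and $H^i(\Fl,\cL(M))=H^i(B,M\otimes k[G])$ for every $B$-module $M$; see \cite[II.4.20, I.4.10, I.5.12]{Jan}.
\end{proof}

\begin{prop}\label{prop:PQQ}
Suppose $\operatorname{char}k=0$. If $\lambda$ is regular dominant, then $E\otimes N\otimes N'\otimes k_{-\lambda}$ is acyclic.
\end{prop}
\begin{proof}
We may assume $E=P(u_1,\nu_1)$, $N=Q(u_2,\nu_2)$, and $N'=Q(u_3,\nu_3)$.
Let $\cZ$ be the fibre product of $\cZ_{u_1},\cZ_{u_2},\cZ_{u_3}$ over their initial point $x_0$.
It is smooth and projective.
Let $y_1,y_2,y_3$ be the three end points, and $\partial_1,\partial_2,\partial_3$ the three boundary divisors.
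Put
\[
L=\lambda(x_0)+\sum_{i=1}^3\nu_i(y_i)-\partial_2-\partial_3.
\]
By \eqref{eq:PQ} and the K\"unneth formula, the derived direct image of $\cO(L)$ under $x_0$ is $\cL(E\otimes N\otimes N'\otimes k_{-\lambda})$.
So we must show that $H^i(\cZ,\cO(L))=0$ for $i>0$.

By \eqref{eq:canonical}, we have $K_\cZ=\rho(x_0)-\sum_i(\rho(y_i)+\partial_i)$, and hence
\[
L-K_\cZ=(\lambda-\rho)(x_0)+\sum_{i=1}^3(\nu_i+\rho)(y_i)+\partial_1.
\]
Let $D_j$ be the components of $\partial_1$, and let $a_j$ be as in \eqref{eq:chevalley}.
For a small rational $\epsilon>0$, the divisor $\Delta=\sum_j(1-\epsilon a_j)D_j$ has simple normal crossings and coefficients in $(0,1)$.
By \eqref{eq:chevalley},
\begin{align*}
L-K_\cZ-\Delta={}&(\lambda-\rho+\epsilon\rho)(x_0)+(\nu_1+\rho-\epsilon u_1^{-1}\rho)(y_1)\\
&+(\nu_2+\rho)(y_2)+(\nu_3+\rho)(y_3).
\end{align*}
All four rational weights on the right are regular dominant for small $\epsilon$.
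The map $(x_0,y_1,y_2,y_3):\cZ\to\Fl^4$ is birational onto its image, so $L-K_\cZ-\Delta$ is nef and big.
The Kawamata--Viehweg theorem \cite[Thm.~9.1.18]{Laz} now gives the required vanishing.
\end{proof}

\begin{prop}\label{prop:QQ}
In any characteristic, if $\lambda$ is regular dominant, then $N\otimes N'\otimes k_{-\lambda}$ is acyclic.
\end{prop}
\begin{proof}
In characteristic zero, take $E=k$ in Proposition~\ref{prop:PQQ}.
Suppose the characteristic is positive.
Since $Q(u,\nu)=I(\partial X_u,\nu)/I(X_u,\nu)$, it suffices to treat $N=I(S,\nu)$ and $N'=I(S',\nu')$.
Let $\Fl_\nu$ be the partial flag manifold on which $\cL_\nu$ descends to an ample bundle, and let $\bar S\subset\Fl_\nu$ be the image of $S$.
Define $\bar S'\subset\Fl_{\nu'}$ in the same way.
Using the projection to the middle factor, consider the reduced subscheme
\[
C=G\times^B\big((\bar S\times\Fl_{\nu'})\cup(\Fl_\nu\times\bar S')\big)\subset\Fl_\nu\times\Fl\times\Fl_{\nu'}.
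\]
Each component of $C$ is the image of a variety $\{(x,y,z)\in\Fl^3\mid(x,y)\in O_u,\ (y,z)\in O_v\}$.
The product of the three flag manifolds has a Frobenius splitting compatible with all such images \cite[Thm.~2.3.10]{BK}.
As $\mathcal A=\cL_\nu\boxtimes\cL_\lambda\boxtimes\cL_{\nu'}$ is ample, the sheaf $\cI_C\otimes\mathcal A$ has no higher cohomology \cite[Thm.~1.2.8]{BK}.
On the fibre over $B\in\Fl$ we have $\cI_C=\cI_{\bar S}\boxtimes\cI_{\bar S'}$.
By \eqref{eq:ram}, the derived direct image of $\cI_C\otimes\mathcal A$ on $\Fl$ is therefore $\cL(N\otimes N'\otimes k_{-\lambda})$.
\end{proof}

\section{Lusztig Varieties and the Vanishing Theorem}\label{sec:lusztig}

In this section we prove vanishing on the total space of the family of Lusztig varieties, and then specialize to its fibres.

\subsection{The family of Lusztig varieties}

For a Schubert union $S$, let $B$ act on $\widetilde S$ by conjugation, and put
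\[
\cY_S=G\times^B\widetilde S=\{(aB,g)\in\Fl\times G\mid a^{-1}ga\in\widetilde S\}.
\]
We use the same symbol for a bundle on $\Fl$ and its pullback to $\cY_S$.
Write $\cY_w$ for $\cY_{X_w}$.
This is an irreducible Cohen--Macaulay variety of dimension $\dim G+\ell(w)$.
The projection $\mu:\cY_w\to G$ is projective and surjective, and $Y_w(g)$ is by definition its scheme-theoretic fibre.
In particular, every component of $Y_w(g)$ has dimension at least $\ell(w)$, and $G_w$ is open.

An element of $G$ is \emph{regular} if its centralizer has dimension $r=\dim T$.
The next lemma is well known, but we include a proof valid in all characteristics.

\begin{lemma}\label{lem:regular}
Every regular element $g$ lies in $G_w$.
\end{lemma}
\begin{proof}
We may assume $g\in tU$, where $t\in T$ and $U$ is the unipotent radical of $B$.
Fix $u\in W$ with representative $\dot u$, and let $q:B\to BuB/B$ be the map $b\mapsto b\dot uB$.
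The set
\[
C=q^{-1}(\dot uX_w)=B\cap\dot u\widetilde X_w\dot u^{-1}
\]
is stable under left multiplication by $T$, so $\dim(C\cap tU)=\dim C-r$.
We have $q(b)\in Y_w(g)$ exactly when $b^{-1}gb\in C\cap tU$.
The fibres of $b\mapsto b^{-1}gb$ have dimension at most $r$.
Thus $\dim q^{-1}(Y_w(g))\leq\dim q^{-1}(\dot uX_w)$, and so $\dim(Y_w(g)\cap BuB/B)\leq\ell(w)$.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $\mathcal F$ be a maximal Cohen--Macaulay sheaf on $\cY_w$ with $H^i(\cY_w,\mathcal F)=0$ for $i>0$.
Let $g\in G_w$ and $Y=Y_w(g)$.
Then $H^i(Y,\mathcal F|_Y)=0$ for $i>0$, and $H^0(\cY_w,\mathcal F)\to H^0(Y,\mathcal F|_Y)$ is surjective.
\end{lemma}
\begin{proof}
Local coordinates of $G$ at $g$ cut out $Y$ in codimension $\dim G$, so they form a regular sequence on $\mathcal F$ along $Y$.
This holds for all $g\in G_w$, so $\mathcal F$ is flat over $G_w$.
Since $G$ is affine, $R^i\mu_*\mathcal F=0$ for $i>0$.
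Both claims follow from cohomology and base change.
\end{proof}

\subsection{Vanishing on the total space}

\begin{prop}\label{prop:filtration}
Let $B$ act on $G$ by conjugation.
\begin{enumerate}[label=(\alph*)]
\item The module $k[\widetilde X_w]$ has an exhaustive increasing filtration with quotients $E_j\otimes Q_j$, where each $E_j$ is $P$-filtered.
\item For a Schubert union $S$, the ideal of $\widetilde S$ in $k[G]$ has an exhaustive increasing filtration with quotients $N_j\otimes Q_j$, where each $N_j$ is $Q$-filtered.
\end{enumerate}
Here the $Q_j$ are the modules of Theorem~\ref{thm:vdk}(c).
\end{prop}
\begin{proof}
Form $\cL(k[B])$ using left translation on $k[B]$. Right translation then acts on this sheaf by automorphisms.
It is the direct image of $\cO_G$ under $G\to\Fl$: a function $f$ corresponds to the section $a\mapsto(b\mapsto f(ab))$.
Hence, as $B\times B$-modules, $k[\widetilde X_w]$ equals $H^0(X_w,\cL(k[B]))$, and the ideal of $\widetilde S$ equals $H^0(\Fl,\cI_S\otimes\cL(k[B]))$.

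Now substitute the filtration $(F_j)$ of $k[B]$.
By the vanishing statements in Lemma~\ref{lem:filtered}, the induced filtrations have quotients
\[
H^0(X_w,\cL(P_j))\boxtimes Q_j\qquad\text{and}\qquad H^0(\Fl,\cI_S\otimes\cL(P_j))\boxtimes Q_j.
\]
The same lemma shows that the first factors are $P$-filtered and $Q$-filtered, respectively.
Restricting to the diagonal subgroup of $B\times B$ proves the proposition.
\end{proof}

\begin{thm}\label{thm:total}
Let $i>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is dominant, then $H^i(\cY_w,\cL_\lambda)=0$.
\item If $\lambda$ is regular dominant, then $H^i(\Fl\times G,\cI_{\cY_S}\otimes\cL_\lambda)=0$ for every Schubert union $S$.
\item If $\lambda$ is regular dominant and $\operatorname{char}k=0$, then $H^i(\cY_w,\cL(N)\otimes\cL_\lambda)=0$ for every $Q$-filtered module $N$.
\end{enumerate}
\end{thm}
\begin{proof}
The projection $\Fl\times G\to\Fl$ is affine.
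It takes $\cO_{\cY_w}$ and $\cI_{\cY_S}$ to the sheaves associated with the two $B$-modules in Proposition~\ref{prop:filtration}.
Apply Propositions~\ref{prop:PQ}, \ref{prop:QQ}, and~\ref{prop:PQQ}, respectively, to the quotients of the filtrations.
\end{proof}

\subsection{Vanishing on the fibres}

\begin{thm}[Vanishing Theorem]\label{thm:fibre}
Let $w\in W$, $g\in G_w$, and $Y=Y_w(g)$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is dominant, then $H^i(Y,\cL_\lambda)=0$ for $i>0$.
\item If $\lambda$ is regular dominant, then $H^0(\Fl,\cL_\lambda)\to H^0(Y,\cL_\lambda)$ is surjective, and $H^i(Y,\cL_{-\lambda})=0$ for $i<\ell(w)$.
\item If $\lambda$ is regular dominant and $\operatorname{char}k=0$, then $H^i(Y,\cL(N)\otimes\cL_\lambda)=0$ for $i>0$ and every $Q$-filtered module $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (a) and (c) follow from Theorem~\ref{thm:total} and Lemma~\ref{lem:basechange}.

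Let $\lambda$ be regular dominant.
By Theorem~\ref{thm:total}(b) and Lemma~\ref{lem:basechange}, both maps in
\[
H^0(\Fl,\cL_\lambda)\otimes k[G]\longrightarrow H^0(\cY_w,\cL_\lambda)\longrightarrow H^0(Y,\cL_\lambda)
\]
are surjective.
The composite factors through evaluation at $g$, which proves the first claim of (b).

Let $\mathcal J\subset\cO_{\cY_w}$ be the ideal sheaf of $\cY_{\partial X_w}$.
The map $\phi:\Fl\times G\to\Fl\times\Fl$, $(y,a)\mapsto(y,ay)$, is smooth, and $\cY_w=\phi^{-1}(O_w)$.
By equivariance, $\phi^*(\cL_\gamma\boxtimes\cL_{\gamma'})\cong\cL_{\gamma+\gamma'}$. Since $\omega_G$ is trivial, the relative canonical bundle of $\phi$ is $\cL_{2\rho}$.
Thus \eqref{eq:omega} gives $\omega_{\cY_w}\cong\mathcal J$.
In particular, $\mathcal J$ is maximal Cohen--Macaulay.
As $Y$ is cut out by a regular sequence pulled back from $G$, it is Cohen--Macaulay of pure dimension $\ell(w)$, and $\omega_Y\cong\mathcal J|_Y$.

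We have $\mathcal J=\cI_{\cY_{\partial X_w}}/\cI_{\cY_w}$, so $\mathcal J\otimes\cL_\lambda$ has no higher cohomology by Theorem~\ref{thm:total}(b).
By Lemma~\ref{lem:basechange}, neither does $\omega_Y\otimes\cL_\lambda$.
Serre duality gives the second claim of (b).
\end{proof}

\section{Hilbert Functions and Coordinate Rings}\label{sec:rings}

Fix $w\in W$ and $g\in G_w$, and put $Y=Y_w(g)$.

\subsection{The dimension formula}

Let $X^u$ be the opposite Schubert variety, and let $\xi^u\in K(\Fl)$ be the class of the ideal sheaf of its boundary, so that $[\cO_{X^u}]=\sum_{v\geq u}\xi^v$.
We recall from \cite{BL,Bri05} that
\begin{equation}\label{eq:dual}
\chi([\cO_{X_v}]\,\xi^u)=\delta_{uv},\qquad
[\cO_{\operatorname{diag}\Fl}]=\sum_{u\in W}[\cO_{X_u}]\boxtimes\xi^u,
\end{equation}
and that $[\cO_{X_v}][\cO_{X^u}]=[\cO_{X_v\cap X^u}]$.
For regular dominant $\lambda$, Lakshmibai and Littelmann \cite{LL} showed that $\chi(X_v\cap X^u,\cL_\lambda)$ counts the LS paths of shape $\lambda$ with $u\leq\kappa(\pi)$ and $\iota(\pi)\leq v$.
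By M\"obius inversion,
\begin{equation}\label{eq:LS}
\chi([\cO_{X_v}]\,\xi^u\,[\cL_\lambda])=\#\{\pi\mid\kappa(\pi)=u,\ \iota(\pi)\leq v\}.
\end{equation}

\begin{thm}[Dimension Formula]\label{thm:dimension}
For every dominant $\lambda$,
\[
\dim H^0(Y,\cL_\lambda)=\sum_{u\in W}\chi([\cO_{X_{u*w}}]\,\xi^u\,[\cL_\lambda]).
\]
If $\lambda$ is regular, this is the number of LS paths $\pi$ of shape $\lambda$ with $\iota(\pi)\leq\kappa(\pi)*w$.
If $w$ has full support, then $H^0(Y,\cO_Y)=k$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:fibre}(a), the dimension equals $\chi(Y,\cL_\lambda)$.
The scheme $Y$ is the intersection of $O_w$ with the graph of $g$.
This is a proper intersection of Cohen--Macaulay subvarieties of $\Fl\times\Fl$, so its class in $K$-theory is the product of their classes.
As $G$ is connected, the graph has the same class as the diagonal.
By \eqref{eq:dual},
\[
\chi(Y,\cL_\lambda)=\sum_u\chi\Big([\cO_{O_w}]\cdot\big([\cO_{X_u}]\boxtimes\xi^u[\cL_\lambda]\big)\Big).
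\]
The part of $O_w$ lying over $X_u$ in the first factor is $\widetilde X_u\times^BX_w$.
Under the second projection, its structure sheaf has derived direct image $\cO_{X_{u*w}}$.
The projection formula now gives the first claim, and \eqref{eq:LS} gives the second.

For $\lambda=0$, the sum counts the $u$ with $u*w=u$, by \eqref{eq:dual}.
If $w$ has full support, only the longest element of $W$ has this property.
\end{proof}

\subsection{The Cohen--Macaulay and Koszul properties}

Fix a regular dominant $\lambda$, and put $L=\cL_\lambda$.
The homogeneous coordinate ring of $\Fl$ is $R=\bigoplus_{m\geq0}H^0(\Fl,L^m)$.
The homogeneous coordinate ring $A$ of $Y$ is the image of $R$ in $\bigoplus_mH^0(Y,L^m)$.
By Theorem~\ref{thm:fibre}(b),
\begin{equation}\label{eq:Am}
A_m=H^0(Y,L^m)\qquad(m\geq1).
\end{equation}

\begin{thm}\label{thm:CM}
If $w$ has full support, then $A$ is Cohen--Macaulay.
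\end{thm}
\begin{proof}
We may assume $\ell(w)>0$.
Equation \eqref{eq:Am} also holds for $m=0$ by Theorem~\ref{thm:dimension}, and for $m<0$ by Theorem~\ref{thm:fibre}(b).
By Theorem~\ref{thm:fibre}(a) and (b), we have $H^i(Y,L^m)=0$ for $0<i<\ell(w)$ and all $m\in\mathbb Z$.
So the local cohomology of $A$ at the irrelevant ideal vanishes in degrees below $\ell(w)+1=\dim A$.
\end{proof}

For the rest of this section, assume $\operatorname{char}k=0$.
Put $V_0=M_0=k$, and define $G$-modules $V_j$ and $B$-modules $M_j$ for $j\geq1$ by
\[
V_j=H^0(\Fl,\cL(M_{j-1})\otimes L),\qquad M_j=\ker(V_j\to M_{j-1}\otimes k_{-\lambda}),
\]
where the map is evaluation at the base point of $\Fl$.

\begin{lemma}\label{lem:syzygy}
Each $M_j$ is $Q$-filtered, and for $j\geq1$ we have exact sequences of vector bundles
\begin{equation}\label{eq:syzygy}
0\to\cL(M_j)\to V_j\otimes\cO_\Fl\to\cL(M_{j-1})\otimes L\to0.
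\end{equation}
\end{lemma}
\begin{proof}
We have $M_0=Q(e,0)$. Suppose that $M_{j-1}$ is $Q$-filtered.
In characteristic zero, $H^i(B,M)=H^i(\Fl,\cL(M))^G$ for every $B$-module $M$.
So Proposition~\ref{prop:QQ} and Theorem~\ref{thm:vdk}(b) show that $M_{j-1}\otimes k_{-\lambda}$ is $P$-filtered.
Apply Lemma~\ref{lem:filtered}(b) to this module, with $S$ the base point.
It says that evaluation is surjective and that its kernel $M_j$ is $Q$-filtered.
\end{proof}

We use the following criterion, see \cite[Ch.~2, \S5]{PP} or \cite{CDR}.
If $R$ is Koszul, and $A$ is a graded quotient of $R$ with $\Tor_j^R(k,A)_{j+m}=0$ for all $j\geq0$ and $m\geq2$, then $A$ is Koszul.

\begin{thm}\label{thm:koszul}
In characteristic zero, $A$ is Koszul.
\end{thm}
\begin{proof}
Let $Z$ be either $\Fl$ or $Y$.
The sequences \eqref{eq:syzygy} remain exact on $Z$, and splicing them gives complexes
\begin{equation}\label{eq:complex}
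V_{j+1}\otimes H^0(Z,L^{m-1})\to V_j\otimes H^0(Z,L^m)\to V_{j-1}\otimes H^0(Z,L^{m+1}),
\end{equation}
where $V_{-1}=0$.
The kernel of the second map is $H^0(Z,\cL(M_j)\otimes L^m)$.
Hence \eqref{eq:complex} is exact whenever $H^1(Z,\cL(M_{j+1})\otimes L^{m-1})=0$.

For $Z=\Fl$, this group vanishes for all $m\geq1$, by Lemma~\ref{lem:syzygy} and Proposition~\ref{prop:PQ}.
For $m=0$ and $j\geq1$, the second map in \eqref{eq:complex} is injective by the definition of $V_j$.
Thus the modules $V_j\otimes R(-j)$ form a linear free resolution of $k$, and $R$ is Koszul.

By \eqref{eq:Am}, for $m\geq2$ the group $\Tor^R_j(k,A)_{j+m}$ is therefore the homology of \eqref{eq:complex} for $Z=Y$.
It vanishes by Lemma~\ref{lem:syzygy} and Theorem~\ref{thm:fibre}(c), applied to the regular dominant weight $(m-1)\lambda$.
The criterion above completes the proof.
\end{proof}

\section{Hessenberg Varieties in Type A}\label{sec:hess}

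Let $G=SL_n$, with $B$ upper triangular, and let $H\subset\mathfrak{gl}_n$ be the space of matrices whose $(j,i)$ entry is zero whenever $j>h(i)$.
Then $\Hess(x,h)$ is the scheme-theoretic fibre over $x$ of
\[
\mathcal X_h=\{(aB,x)\in\Fl\times\mathfrak{gl}_n\mid a^{-1}xa\in H\}\longrightarrow\mathfrak{gl}_n.
\]
We recall the standard identification with Lusztig varieties, also used in \cite{BHL}.
The space $H$ is stable under left and right multiplication by $B$.
Scaling the first column identifies $H\cap GL_n$ with $(H\cap SL_n)\times\mathbb G_m$, so $H\cap SL_n$ is smooth and irreducible.
Hence $H\cap SL_n=\widetilde X_{w_h}$ for a unique permutation $w_h$, of length $\sum_i(h(i)-i)$.
The transposition $(i,i+1)$ is below $w_h$ in Bruhat order exactly when $h(i)>i$.

\begin{thm}[Hessenberg Varieties]\label{thm:hess}
Let $x$ be regular, or more generally suppose that $\dim\Hess(x,h)=\ell(w_h)$.
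Then $\Hess(x,h)=Y_{w_h}(g)$ for some $g\in G_{w_h}$.
Consequently, Theorems~\ref{thm:fibre}, \ref{thm:dimension}, \ref{thm:CM}, and~\ref{thm:koszul} apply to $\Hess(x,h)$.
\end{thm}
\begin{proof}
Choose scalars $c\neq0$ and $d$ such that $g=cx+d\cdot\mathrm{Id}$ has determinant one.
Since $H$ is a linear space containing the identity, $\Hess(x,h)=\Hess(g,h)=Y_{w_h}(g)$ as schemes.
If $x$ is regular, then so is $g$, and Lemma~\ref{lem:regular} applies.
\end{proof}

\begin{cor}
Let $k=\IC$, let $x$ be regular nilpotent, and suppose $h(i)>i$ for $i<n$.
Then every nef line bundle on $Y=\Hess(x,h)$ is globally generated and has no higher cohomology.
\end{cor}
\begin{proof}
The intersections with Schubert cells pave $Y$ by affine spaces, and the closures of the one-dimensional cells are the $n-1$ Schubert curves \cite{Tym}.
So $H^2(\Fl,\mathbb Z)\to H^2(Y,\mathbb Z)$ is an isomorphism.
We also have $\operatorname{Pic}Y\cong H^2(Y,\mathbb Z)$ by \cite[Cor.~5.3]{AFZ20}.
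Thus every line bundle on $Y$ has the form $\cL_\lambda$.
If it is nef, its degrees on the Schubert curves show that $\lambda$ is dominant, and Theorem~\ref{thm:hess} applies.
\end{proof}

Vanishing on the total space also gives information at $x=0$.
Let $\mathfrak a_h$ be the span of the matrix units $E_{ij}$ with $j>h(i)$.
Every $B$-stable ideal of the nilradical has this form.
For $h(i)=i$ and $k=\IC$, the next result is the type A full flag case of Broer's theorem on Dolbeault cohomology \cite{Bro97}.

\begin{cor}
If $\lambda$ is dominant and $q>p$, then $H^q(\Fl,\cL(\bigwedge^p\mathfrak a_h)\otimes\cL_\lambda)=0$.
\end{cor}
\begin{proof}
The map $SL_n\times\mathbb G_m\times\mathbb A^1\to\mathfrak{gl}_n$, $(g,c,d)\mapsto cg+d\cdot\mathrm{Id}$, is faithfully flat.
It pulls $\mathcal X_h$ back to $\cY_{w_h}\times\mathbb G_m\times\mathbb A^1$.
By Theorem~\ref{thm:total}(a), the complex $R\Gamma(\mathcal X_h,\cL_\lambda)$ is therefore concentrated in degree zero.
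So its derived fibre at $0\in\mathfrak{gl}_n$ has no cohomology in positive degrees.

The trace form identifies $(\mathfrak{gl}_n/H)^*$ with $\mathfrak a_h$.
Hence $\cO_{\mathcal X_h}$ has a Koszul resolution on $\Fl\times\mathfrak{gl}_n$ with terms $\cL(\bigwedge^p\mathfrak a_h)$, and its differentials vanish at $x=0$.
The derived fibre is thus $\bigoplus_pR\Gamma(\Fl,\cL(\bigwedge^p\mathfrak a_h)\otimes\cL_\lambda)[p]$.
\end{proof}

\begin{example}
Let $n=3$, $h=(2,3,3)$, and $\lambda=\rho$, so that $w_h=s_1s_2$.
There are eight LS paths of shape $\rho$.
Six have $\iota=\kappa$, and the other two have $(\iota,\kappa)=(s_1s_2,s_2)$ and $(s_2s_1,s_1)$.
We have $s_2*w_h=s_2s_1s_2$ and $s_1*w_h=s_1s_2$, so only the last path violates $\iota\leq\kappa*w_h$.
Thus $\dim H^0(\Hess(x,h),\cL_\rho)=7$ for every regular $x$.
\end{example}

\begin{example}
Let $k=\IC$, $n=4$, $h=(2,3,4,4)$, and $\lambda=\rho$.
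For regular semisimple $x$, the variety $\Hess(x,h)$ is the toric variety of the permutohedron \cite{DPS}, whose Ehrhart polynomial is $16m^3+15m^2+6m+1$.
For regular nilpotent $x$ it is the Peterson threefold, which is not normal \cite{IY}.
By Theorem~\ref{thm:hess}, both homogeneous coordinate rings are Cohen--Macaulay and Koszul, with Hilbert series
\[
\frac{1+34t+55t^2+6t^3}{(1-t)^4}.
\]
In particular, the Peterson threefold spans a $\mathbb P^{37}$ inside $\mathbb P^{63}$, and its ideal there is minimally generated by $\binom{39}2-201=540$ quadrics.
\end{example}

\end{document}
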